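\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.} }{\hfill$\square$\medskip}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\calh{{\cal H}}
\def\Hb{\overline{\cal H}}
\def\calf{{\cal F}}
\def\call{{\cal L}}
\def\cald{{\cal D}}
\def\eps{\varepsilon}
\def\Imm{\operatorname{Im}}
\def\sgn{\operatorname{sgn}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Stochastic Optimal Control with Delay in the Control:\\
sharp conditions for regular solutions of the HJB equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
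\maketitle

\begin{abstract}
We consider a linear stochastic system whose control acts through an arbitrary matrix valued delay measure. We determine exactly when the Hamilton-Jacobi-Bellman (HJB) equation has, for all bounded continuous state costs and all Lipschitz Hamiltonians, a mild solution that is differentiable in the control directions. If the running cost does not depend on the state, the criterion is a range condition. It corrects the hypothesis of the existence theorem of Gozzi and Masiero and covers new systems. If the running cost may depend on the state, the delay measure must in addition be a single point mass. Thus, for every distributed delay, regular solutions fail to exist for some smooth data, even with nondegenerate noise.

We then show what remains true for general costs. Whenever the delay measure takes values in the range of the diffusion matrix, the value function is Lipschitz and semiconcave in the control directions, and optimal controls obey the usual feedback formula with any supergradient in place of the gradient.
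\end{abstract}

\tableofcontents

\section{Introduction}

Consider the controlled equation in $\R^n$
\begin{equation}\label{state}
dy(s)=a_0y(s)\,ds+\Big(\int_{[-d,0]}b(d\xi)\,u(s+\xi)\Big)ds+\sigma\,dW(s),
\end{equation}
where the delay kernel $b$ is a matrix valued measure, together with the cost
\begin{equation}\label{cost}
J=\E\Big[\int_t^T\big(\ell_0(s,y(s))+\ell_1(u(s))\big)\,ds+\phi(y(T))\Big].
\end{equation}
In the state space of Vinter and Kwong \cite{VK} the HJB equation of this problem is semilinear. The candidate optimal feedback is a function of $\nabla^Bv$, the derivative of the solution along the control operator $B$. The control acts on the memory of the system and the noise does not. So the ``structure condition'' fails, and the existence of $\nabla^Bv$ is the central question.

Gozzi and Masiero approached it through a partial smoothing property of the Ornstein-Uhlenbeck semigroup. Their main result \cite[Theorem 6.3]{GM1} asserts the existence of a $B$-differentiable mild solution for $b=b_0\delta_0+b_1(\xi)d\xi$, under either of two range conditions. Feedbacks are derived from it in \cite{GM2}. After the erratum \cite{GMerr}, the running cost is required not to depend on the state. The method was extended to measure kernels in \cite{GM3} and to Volterra equations in \cite{BdF}. State dependent running costs are treated in \cite{GM4} under an abstract ``lifted'' range condition, with \eqref{state} as one of two motivating examples; see \cite{BG,BF} for the stationary theory. In another direction, the value function is the unique viscosity solution of the HJB equation \cite{dF}, and $C^{1,1}$ regularity results in Hilbert spaces are available under smoothness and convexity type assumptions \cite{dFSW}.

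Here we find exactly the systems for which an existence theorem of this kind holds. Let
\begin{equation}\label{beta}
\beta(r)=\int_{[-r,0]}e^{(r+\xi)a_0}\,b(d\xi),\qquad r\ge0,
\end{equation}
be the response of $y$, after time $r$, to a unit impulse of the control. We introduce two conditions:
\begin{itemize}
\item[(R)] $\Imm\beta(r)\subseteq\Imm(e^{ra_0}\sigma)$ for every $r\in[0,T]$;
\item[(S)] the restriction of $b$ to $[-T,0]$ is concentrated at a single point.
\end{itemize}
Our main result, Theorem \ref{main}, has two parts.
\begin{itemize}
\item A mild solution exists for all data with $\ell_0$ independent of the state \emph{if and only if} (R) holds.
\item A mild solution exists for all data \emph{if and only if} both (R) and (S) hold.
\end{itemize}
The solution is then unique among all mild solutions, not only in the special class used in \cite{GM1}, and it is the value function.

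Condition (R) holds when $\sigma$ is onto, and for some degenerate systems not covered in \cite{GM1}. It does not follow from the range conditions of \cite{GM1}, and Theorem 6.3 there is false as stated for some degenerate systems (Remark \ref{rem:GM}). The second part shows that the restriction introduced in \cite{GMerr} cannot be removed for any distributed delay. This is consistent with the abstract result of \cite{GM4}, because the lifted range condition fails in the presence of delay (Remark \ref{rem:lift}).

These results leave the control problem with a state dependent cost without a regular solution to work with. In Section \ref{sec:general} we obtain optimal feedbacks nonetheless. If $b$ takes values in the range of $\sigma$, the value function is Lipschitz along $B$, with the rate $(T-t)^{-1/2}$ of \cite{GM1}, and semiconcave along $B$. The constants involve only the sup norms of the costs. Every optimal control minimizes the Hamiltonian at every supergradient, and optimal feedbacks exist when the control cost is strictly convex (Theorem \ref{feedback}).

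The sufficiency of our conditions comes from a reduction to the structure condition. It uses the classical prediction of the state \cite{Ar} and the fixed point argument in the noise directions of \cite{Mas}. The main new ingredients are the two necessity proofs, by a reflection coupling and by a duality argument, and the combination of Girsanov's theorem with a Calder\'on-Zygmund decomposition of the kernel. The link between supergradients and optimal controls is modelled on the deterministic theory \cite{CS}.

\subsection{Plan of the paper}
\begin{itemize}
\item Sections \ref{sec:prel} and \ref{sec:setting} fix the notation, the problem and the assumptions.
\item Section \ref{sec:OU} contains the smoothing estimate that we need.
\item Section \ref{sec:HJB} characterizes the systems whose HJB equation has regular solutions.
\item Section \ref{sec:general} treats general kernels and costs, and constructs optimal feedbacks.
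\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Inverses of matrices are pseudoinverses. We write $\delta_\xi$ for the Dirac mass at $\xi$, $|\mu|$ for the variation of a measure $\mu$, and $\|\mu\|_1$ for the total mass of $|\mu|$. The letter $C$ denotes constants that may change from line to line. Results of \cite{GM1} are numbered as in the corrected arXiv version.

For a real function $f$ on a vector space, let $\Delta^2_hf(x)=f(x+h)+f(x-h)-2f(x)$. Suppose that $D_j\ge0$ is an upper bound for $\Delta^2_{2^jh}f$ at the two points $x$ and $x-2^jh$. Then, for $N\ge1$,
\begin{equation}\label{dyadic}
f(x+h)-f(x)\le2^{-N}\big(f(x)-f(x-2^Nh)\big)+2\sum_{j=0}^{N-1}2^{-j}D_j .
\end{equation}
Indeed, with $q_j=2^{-j}(f(x)-f(x-2^jh))$, we have $f(x+h)-f(x)\le q_0+D_0$ and $q_j\le q_{j+1}+2^{-j-1}D_j$.

\subsection{Directional derivatives}

Let $M$ be a linear map from $\R^j$ into the domain of $f$. We say that $f$ is $M$-differentiable at $x$ if $k\mapsto f(x+Mk)$ is differentiable at $0$, and we denote its gradient by $\nabla^Mf(x)$. The Fr\'echet superdifferential of the same function at $0$ is denoted by $D^+_Mf(x)$.

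We use the following facts from \cite[Theorem 2.1.10 and Section 3.3]{CS}. A continuous function $g$ on $\R^j$ with $\Delta_k^2g\le C|k|^{6/5}$ is semiconcave with modulus $C'r^{1/5}$. Its superdifferential $D^+g(0)$ is nonempty, compact and convex, and it is a singleton exactly when $g$ is differentiable at $0$. Moreover
\begin{equation}\label{dirder}
\lim_{\rho\downarrow0}\frac{g(\rho k)-g(0)}{\rho}=\min_{q\in D^+g(0)}\<q,k\>.
\end{equation}

\section{Setting of the problem and main assumptions}\label{sec:setting}

\subsection{State equation}

The following is assumed throughout.

\begin{hypothesis}\label{hp:system}
We are given $T,d>0$, $a_0\in\call(\R^n,\R^n)$, $\sigma\in\call(\R^{m'},\R^n)$, and a finite $\call(\R^m,\R^n)$-valued measure $b$ on $[-d,0]$, extended by zero to $\R$, with $b(\{-T\})=0$.
\end{hypothesis}

An atom at $-T$ would affect the $B$-derivative only at the time $t=0$. The function $\beta$ of \eqref{beta} is right continuous and locally of bounded variation. The setting of \cite{GM1} is the case
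\begin{equation}\label{L2}
b=b_0\delta_0+b_1(\xi)\,d\xi,\qquad b_1\in L^2([-d,0],\call(\R^m,\R^n)).
\end{equation}

\subsection{Infinite dimensional reformulation}

Let $\Hb$ be the space of finite $\R^n$-valued measures on $[-d,0]$. It contains the Vinter-Kwong space $\calh=\R^n\times L^2([-d,0],\R^n)$ through $(x_0,x_1)\mapsto x_0\delta_0+x_1(\xi)d\xi$. For $x\in\Hb$ set
$$
\hat x(r)=\int_{[-r,0]}e^{(r+\xi)a_0}x(d\xi),\quad r\ge0,\qquad\qquad x_0=\hat x(0).
$$
Let $e^{tA}x$ be the sum of $\hat x(t)\delta_0$ and of the translate by $t$ of $x|_{[-d,-t)}$. Then $\widehat{e^{tA}x}=\hat x(t+\cdot)$, and on $\calh$ this is the $C_0$-semigroup of \cite{GM1}. Set $Bk=b(\cdot)k$ and $Gw=\sigma w\,\delta_0$, so that
$$
\widehat{Bk}(r)=\beta(r)k,\qquad\widehat{Gw}(r)=e^{ra_0}\sigma w .
$$
The state starting from $x$ at time $t$ is
$$
Y(s)=e^{(s-t)A}x+\int_t^se^{(s-r)A}Bu(r)\,dr+\int_t^se^{(s-r)A}G\,dW(r).
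$$
Its atom at $0$ is
\begin{equation}\label{y}
y(s)=\hat x(s-t)+\int_t^s\beta(s-r)u(r)\,dr+\int_t^se^{(s-r)a_0}\sigma\,dW(r).
\end{equation}
This is the solution of \eqref{state} when $x$ encodes $y(t)$ and the past control as in \cite[Section 3.2]{GM1}.

We solve the HJB equation on a space $E$. If \eqref{L2} holds, $E$ is the Hilbert space $\calh$. Otherwise $E=\Hb$, with the norm $\sup_{r\le d}|\hat x(r)|$. Measurability refers to the $\sigma$-field generated by the maps $x\mapsto\hat x(r)$.

\subsection{Optimal control problem}

\begin{hypothesis}\label{hp:data}
The \emph{data} $(U,\ell_0,\ell_1,\phi)$ consist of a nonempty compact set $U\subset\R^m$, a Borel function $\ell_1:U\to\R$ bounded from below, and functions $\ell_0\in C_b([0,T]\times\R^n)$ and $\phi\in C_b(\R^n)$.
\end{hypothesis}

Define
$$
H_{CV}(p;u)=\<p,u\>+\ell_1(u),\qquad H_{min}(p)=\inf_{u\in U}H_{CV}(p;u).
$$
Then $H_{min}$ is Lipschitz with constant $L=\max_U|u|$. Conversely, if $H_{min}$ is $L$-Lipschitz, testing with $p=-\lambda u$ and letting $\lambda\to\infty$ gives $|u|\le L$ on $U$. So the compactness of $U$ is equivalent to the Lipschitz hypothesis of \cite{GM1}.

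A \emph{control} is a filtered probability space carrying an $m'$-dimensional Brownian motion $W$ and a progressively measurable $U$-valued process $u$. We denote by $J(t,x;u)$ the cost \eqref{cost}, with $y$ given by \eqref{y}, and by $V(t,x)$ its infimum over all controls, for $x\in\Hb$. We regard $\phi$ and $\ell_0(s)=\ell_0(s,\cdot)$ as functions of $x$ through $x_0$. The HJB equation is, formally,
\begin{equation}\label{HJB}
-\partial_tv=\tfrac12{\rm Tr}\,GG^*\nabla^2v+\<Ax,\nabla v\>+\ell_0(t,x_0)+H_{min}(\nabla^Bv),\qquad v(T,x)=\phi(x_0).
\end{equation}

We recall two standard properties of $V$; compare \cite[Chapter 2]{FGS}.

\begin{lemma}\label{DPP}
Let $\ell_1$ be bounded.
\begin{itemize}
\item[(i)] $V$ is bounded and measurable, $(t,z)\mapsto V(t,z\delta_0)$ is continuous, and $V(t,\cdot)$ is continuous for the seminorm $[x]_t=\int_0^{T-t}|\hat x(r)|dr+|\hat x(T-t)|$.
\item[(ii)] For every control and every $s\in[t,T]$,
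$$
V(t,x)\le\E\Big[\int_t^s\big(\ell_0(r,y(r))+\ell_1(u(r))\big)dr+V(s,Y(s))\Big]\le J(t,x;u).
$$
\end{itemize}
\end{lemma}

\begin{proof}
The cost depends on $x$ only through the path $\hat x(\cdot-t)$ and its value at $T$. We view this pair as a point $\chi$ of the separable space $L^1(0,T;\R^n)\times\R^n$. The last two terms in \eqref{y} are respectively bounded and Gaussian, hence tight uniformly in the control. So the cost is continuous in $(t,\chi)$ uniformly in the control, which gives (i).

The second inequality in (ii) follows by conditioning on $\calf_s$: a regular conditional law of $(W-W(s),\int_s^\cdot u\,dr)$ is almost surely the law of a control on $[s,T]$. For the first inequality, equicontinuity and separability give a countable measurable partition of the states such that, on each piece, one control is $\eps$-optimal from time $s$. We realize these controls on an independent extension of the space and switch to them at time $s$.
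\end{proof}

\section{Smoothing for the Ornstein-Uhlenbeck semigroup}\label{sec:OU}

Let $\Xi_\tau=\int_0^\tau e^{-ra_0}\sigma\,dW(r)$, and let $\Gamma_\tau$ be its covariance. The range of $\Gamma_\tau$ does not depend on $\tau>0$. For $z$ in this range, $|\Gamma_\tau^{-1/2}z|$ is the least $L^2$ norm of a function $w$ with $\int_0^\tau e^{-ra_0}\sigma w(r)dr=z$. The Ornstein-Uhlenbeck semigroup is
$$
R_\tau[f](x)=\E f(X^x_\tau),\qquad X^x_\tau=e^{\tau A}x+(e^{\tau a_0}\Xi_\tau)\delta_0 .
$$
The next estimate is a variant of Seidman's bound for fast controls \cite{Se}.

\begin{lemma}\label{steer}
For $0<\tau\le T$, $|r|\le\tau$ and $j\in\{0,1\}$, the range of $e^{ra_0}a_0^j\sigma$ is contained in that of $\Gamma_\tau$, and
$$
\|\Gamma_\tau^{-1/2}e^{ra_0}a_0^j\sigma\|\le C\tau^{-j-1/2}.
$$
\end{lemma}

\begin{proof}
For $\nu\in\R^n$ let $g(r)=\sigma^*e^{-ra_0^*}\nu$, so that $\|g\|_{L^2(0,\tau)}=|\Gamma_\tau^{1/2}\nu|$. Each component of $g(\tau\,\cdot)$ solves the scalar linear equation of order $n$ whose characteristic polynomial is that of $-\tau a_0$. For $\tau\in[0,T]$ these equations form a compact family. On their solutions with Cauchy data of unit length, the $L^2(0,1)$ norm is therefore bounded below and the $C^1[-1,1]$ norm is bounded above. Hence
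$$
\sup_{|r|\le\tau}|g^{(j)}(r)|\le C\tau^{-j-1/2}|\Gamma_\tau^{1/2}\nu| .
$$
This is the dual form of the claim.
\end{proof}

\begin{proposition}\label{smooth}
If $f:E\to\R$ is bounded and measurable and $0<\tau\le T$, then $R_\tau[f]$ is $G$-differentiable, and
\begin{equation}\label{BEL}
\nabla^GR_\tau[f](x)=\E\big[f(X^x_\tau)\,\sigma^*\Gamma_\tau^{-1}\Xi_\tau\big],\qquad|\nabla^GR_\tau[f]|\le C\tau^{-1/2}\|f\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $x$ by $x+Gw$ amounts to replacing $\Xi_\tau$ by $\Xi_\tau+\sigma w$. Differentiate the Gaussian density on $\Imm\Gamma_\tau$ and apply Lemma \ref{steer}.
\end{proof}

\section{Regular solutions of the HJB equation}\label{sec:HJB}

\subsection{Mild solutions and the value function}

\begin{definition}\label{mild}
A bounded measurable function $v:[0,T]\times E\to\R$ is a \emph{mild solution} of \eqref{HJB} if the following hold.
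\begin{enumerate}
\item For $t<T$, the function $v(t,\cdot)$ is $B$-differentiable and $\nabla^Bv(t,\cdot)$ is continuous.
\item The function $(T-t)^{1/2}\nabla^Bv(t,x)$ is bounded.
\item On $[0,T]\times E$,
\begin{equation}\label{mildeq}
v(t,x)=R_{T-t}[\phi](x)+\int_t^TR_{s-t}\big[\ell_0(s)+H_{min}(\nabla^Bv(s,\cdot))\big](x)\,ds .
\end{equation}
\end{enumerate}
\end{definition}

Under \eqref{L2}, \cite[Definition 6.1]{GM1} requires in addition that $v$ and $\nabla^Bv$ be jointly continuous in $(t,x)$, the latter for $t<T$. Every mild solution in that sense is thus a mild solution in ours.

\begin{proposition}\label{verif}
Every mild solution coincides with $V$ on $[0,T]\times E$.
\end{proposition}

\begin{proof}
Put $F=\ell_0+H_{min}(\nabla^Bv)$. By \eqref{mildeq} and the semigroup property, for $s\le s'$,
\begin{equation}\label{flow}
v(s,\cdot)=R_{s'-s}[v(s',\cdot)]+\int_s^{s'}R_{r-s}[F(r,\cdot)]\,dr .
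\end{equation}
Fix $(t,x)$ and a control, and extend $u$ by zero before $t$. For $0<\theta<\rho$, let $s_j=t+\theta+j\rho$, $j\ge0$, be the grid points in $(t,T)$, and let $I(s)=\int_{s-\rho}^su\,dr$. Let $Y^{\rho,\theta}$ start from $x$, follow the uncontrolled dynamics, and jump by $BI(s_j)$ at each $s_j$. As $\rho\to0$,
\begin{equation}\label{split}
Y^{\rho,\theta}(s)\to Y(s)\quad\hbox{in $E$, uniformly in $s,\theta,\omega$ and in the control.}
\end{equation}
For $E=\calh$ this follows from the continuity of $r\mapsto e^{rA}B$. For $E=\Hb$ the distance is at most $C\rho$, since $\beta$ has bounded variation.

Using \eqref{flow} between the jumps, we obtain
$$
\E\phi(Y^{\rho,\theta}(T))-v(t,x)=-\E\int_t^TF(s,Y^{\rho,\theta}(s))ds
+\sum_j\E\int_0^1\big\<\nabla^Bv\big(s_j,Y^{\rho,\theta}(s_j)-\lambda BI(s_j)\big),I(s_j)\big\>d\lambda .
$$
Averaging over $\theta\in(0,\rho)$ turns $\sum_j$ into $\rho^{-1}\int_t^Tds$. Since $I(s)/\rho\to u(s)$ almost everywhere, dominated convergence gives
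\begin{equation}\label{fund}
J(t,x;u)-v(t,x)=\E\int_t^T\Big[H_{CV}\big(\nabla^Bv(s,Y(s));u(s)\big)-H_{min}\big(\nabla^Bv(s,Y(s))\big)\Big]ds .
\end{equation}
In particular $v\le V$.

For the converse, choose a Borel map $\mathsf m:\R^m\to U$ with $H_{CV}(p;\mathsf m(p))\le H_{min}(p)+\eps$; a countably valued one exists since $U$ is bounded. On a fixed Wiener space define, successively on intervals of length $\rho$,
$$
u(s)=\mathsf m\big(\nabla^Bv(s,\tilde Y(s))\big),\qquad\tilde Y(s)=Y(s)-\int_{(s-\rho)\vee t}^se^{(s-r)A}Bu(r)\,dr .
$$
The right side of \eqref{fund} is then at most
$$
\eps T+2L\,\E\int_t^T|\nabla^Bv(s,Y(s))-\nabla^Bv(s,\tilde Y(s))|\,ds .
$$
The set $\{\int_t^se^{(s-r)A}Bu(r)dr:|u|\le L\}$ is compact in $E$. Indeed, it is the image of a weakly compact subset of $L^2$ under a map which, as in \eqref{split}, is a uniform limit of finite rank maps. For fixed $(s,\omega)$, both $Y(s)$ and $\tilde Y(s)$ lie in a fixed translate of this set, at distance at most $C\rho$ from each other. So the last integral tends to $0$ with $\rho$, and $V\le v$.
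\end{proof}

\subsection{Existence and uniqueness of mild solutions}

\begin{theorem}\label{main}
Let Hypothesis \ref{hp:system} hold, and let ``data'' have the meaning of Hypothesis \ref{hp:data}.
\begin{itemize}
\item[(i)] The following are equivalent:
\begin{itemize}
\item[(a)] condition {\rm(R)} holds;
\item[(b)] for all data with $\ell_0$ independent of $y$, equation \eqref{HJB} has a mild solution;
\item[(c)] for all such data and all $t<T$, the function $V(t,\cdot)$ is $B$-differentiable on $E$.
\end{itemize}
\item[(ii)] The following are equivalent:
\begin{itemize}
\item[(a)] conditions {\rm(R)} and {\rm(S)} hold;
\item[(b)] for all data, equation \eqref{HJB} has a mild solution;
\item[(c)] for all data and all $t<T$, the function $V(t,\cdot)$ is $B$-differentiable on $E$.
\end{itemize}
\end{itemize}
In both cases, when (a) holds, the mild solution is unique, equals $V$, and satisfies
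\begin{equation}\label{est}
|v(t,x)|+(T-t)^{1/2}|\nabla^Bv(t,x)|\le C\big(\|\phi\|_\infty+\|\ell_0\|_\infty+|H_{min}(0)|\big),
\end{equation}
where $C$ depends only on the system and on $L$. Under \eqref{L2} it is also a mild solution in the sense of \cite{GM1}.
\end{theorem}

\begin{proof}
Proposition \ref{verif} gives uniqueness and (b)$\Rightarrow$(c). The implications (c)$\Rightarrow$(a) follow from Propositions \ref{necR} and \ref{necS} below. We prove (a)$\Rightarrow$(b).

The matrix $\theta(t)=\sigma^{-1}e^{-(T-t)a_0}\beta(T-t)$ is bounded, and (R) gives $\beta(T-t)=e^{(T-t)a_0}\sigma\theta(t)$. In case (i) set
$$
S_t=\{T-t\},\qquad\ell=0,\qquad v_0(t,x)=\int_t^T\ell_0(s)\,ds .
$$
In case (ii), let $b|_{[-T,0]}$ be concentrated at $-d_*$, and set
$$
S_t=\{T-t\}\cup[d_*,T-t],\qquad\ell(s)=1_{\{s+d_*\le T\}}R_{d_*}[\ell_0(s+d_*)],\qquad v_0(t,\cdot)=\int_t^{(t+d_*)\wedge T}R_{s-t}[\ell_0(s)]\,ds,
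$$
where the interval is empty if $d_*>T-t$. In this case $e^{-ra_0}\beta(r)$ vanishes on $[0,d_*)$ and is constant on $[d_*,T]$. Hence, in both cases,
\begin{gather}
\int_t^TR_{s-t}[\ell_0(s)]\,ds=v_0(t,\cdot)+\int_t^TR_{s-t}[\ell(s)]\,ds,\qquad v_0(t,x+Bk)=v_0(t,x),\label{red1}\\
\widehat{Bk}=\widehat{G\theta(t)k}\quad\hbox{on }S_t .\label{red2}
\end{gather}
Call a function of $x$ \emph{$t$-cylindrical} if it depends only on $\hat x|_{S_t}$. Then $\phi$ is $T$-cylindrical and $\ell(s)$ is $s$-cylindrical. Since $S_s+(s-t)\subseteq S_t$, the operator $R_{s-t}$ maps $s$-cylindrical functions to $t$-cylindrical ones.

For $\lambda>0$, consider the Banach space of measurable maps $Z:[0,T)\times E\to\R^{m'}$ such that $Z(t,\cdot)$ is continuous and $t$-cylindrical and the norm $\sup e^{-\lambda(T-t)}(T-t)^{1/2}|Z(t,x)|$ is finite. Put
$$
w_Z(t,\cdot)=R_{T-t}[\phi]+\int_t^TR_{s-t}\big[\ell(s)+H_{min}(\theta(s)^*Z(s,\cdot))\big]ds .
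$$
By \eqref{BEL}, the map $Z\mapsto\nabla^Gw_Z$ sends this space into itself. Using $e^{-r}\le r^{-1/4}$, its Lipschitz constant is at most
$$
CL\sup_{\tau\le T}\ \tau^{1/2}\int_0^\tau(\tau-r)^{-1/2}r^{-1/2}e^{-\lambda(\tau-r)}dr\le CL\lambda^{-1/4}.
$$
For large $\lambda$ it therefore has a fixed point $Z$. Since $w_Z(t,\cdot)$ is $t$-cylindrical, \eqref{red2} gives $w_Z(t,x+Bk)=w_Z(t,x+G\theta(t)k)$. Thus $\nabla^Bw_Z=\theta^*Z$, and by \eqref{red1} the function $v=v_0+w_Z$ is a mild solution. The contraction estimate gives \eqref{est}.

Under \eqref{L2}, the maps $\theta$, $(\tau,x)\mapsto e^{\tau A}x$ and $\tau\mapsto\Gamma_\tau^{-1}$ (for $\tau>0$) are continuous. Formula \eqref{BEL} and the uniform integrability of the kernels $(s-t)^{-1/2}(T-s)^{-1/2}$, for $t$ away from $T$, give the joint continuity of $\nabla^Bv$. That of $v$ follows from \eqref{mildeq}.
\end{proof}

\subsection{Necessity of the range condition}

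If (R) fails, there is a linear functional of $y(T)$ on which, at some instant, the control acts and the noise does not. This produces a corner in the value function.

\begin{proposition}\label{necR}
Suppose that {\rm(R)} fails. Then there are $t_0\in(0,T)$, $k\in\R^m$ and $\nu\in\R^n$ such that, for
$$
U=[-1,1]k,\qquad\ell_0=\ell_1=0,\qquad\phi(y)=e^{-\<\nu,y\>^2},
$$
the function $\eps\mapsto V(t_0,\eps Bk)$ is not differentiable at $0$.
\end{proposition}

\begin{proof}
The function $e^{-ra_0}\beta(r)$ is right continuous, and it is continuous at $T$. So (R) fails on an interval, hence at some continuity point $T-t_0\in(0,T)$ of $\beta$. We can then choose $\nu$ and $k$ so that
$$
\beta_1(s)=\<\nu,\beta(T-s)k\>,\qquad\gamma(s)=\sigma^*e^{(T-s)a_0^*}\nu
$$
satisfy $\beta_1(t_0)=1$ and $\gamma(t_0)=0$. Write $u=\lambda k$ and $\varphi(z)=e^{-z^2}$. By \eqref{y}, $V(t_0,\eps Bk)=f(\eps)$, where $f(\eps)$ is the infimum of $\E\varphi(z(T))$ for
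$$
dz=\beta_1\lambda\,ds+\<\gamma,dW\>,\qquad z(t_0)=\eps,\qquad|\lambda|\le1 .
$$
The function $f$ is even, so it suffices to prove that $\limsup_{\eps\downarrow0}(f(\eps)-f(0))/\eps<0$.

Take any control, and let $z$ start from $0$. Let $\chi=\sgn z$, with $\sgn0=-1$. Then $\tilde W=\int_{t_0}^\cdot\chi\,dW$ is a Brownian motion. Put
$$
N(s)=\int_{t_0}^s|\beta_1|\,dr+\int_{t_0}^s\<\gamma,d\tilde W\>,\qquad D(s)=\int_{t_0}^s(|\beta_1|-\chi\beta_1\lambda)\,dr .
$$
The process $D$ is nondecreasing, and the law of $N$ does not depend on the control. Tanaka's formula and Skorokhod's lemma \cite[Theorem 3.7.1 and Lemma 3.6.14]{KS} give
$$
|z(s)|=N(s)-D(s)+\max_{t_0\le r\le s}\big(D(r)-N(r)\big).
$$
Therefore $|z|\le N$ on the event $\Omega_0=\{N>0\hbox{ on }(t_0,T]\}$.

This event has positive probability. Indeed $\int_{t_0}^s|\beta_1|\,dr\ge c(s-t_0)$ on $[t_0,T]$ for some $c>0$. Since $\gamma$ is Lipschitz and $\gamma(t_0)=0$, integration by parts gives $|\int_{t_0}^s\<\gamma,d\tilde W\>|\le C(s-t_0)\sup|\tilde W|$. So $\Omega_0$ contains $\{\sup|\tilde W|<c/C\}$.

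Given $\eps>0$, let $\varrho$ be the first time at which $\eps+N=|z|$, with $\varrho=T$ if there is none. Define a new control by
$$
(dW',\lambda')=(\chi\,dW,\ \sgn\beta_1)\ \hbox{ before }\varrho,\qquad(dW',\lambda')=(\chi(\varrho)\,dW,\ \chi(\varrho)\lambda)\ \hbox{ after }\varrho .
$$
Its trajectory $z'$ from $\eps$ equals $\eps+N$ up to $\varrho$ and $\chi(\varrho)z$ afterwards. Hence $|z'(T)|\ge|z(T)|$ always. On $\Omega_0$ we have $z'(T)=\eps+N(T)$ and $|z(T)|\le N(T)$. Taking the infimum over the original control,
$$
f(\eps)\le f(0)+\E\big[1_{\Omega_0}\big(\varphi(N(T)+\eps)-\varphi(N(T))\big)\big].
$$
The upper limit in question is thus at most $\E[1_{\Omega_0}\varphi'(N(T))]<0$.
\end{proof}

\begin{remark}\label{rem:GM}\rm
Under \eqref{L2}, condition (R) says that $b_0$ and $e^{\xi a_0}b_1(\xi)$ have range in $\Imm\sigma$, for almost every $\xi\in[-T,0]$. Theorem 6.3 of \cite{GM1} assumes instead one of the following:
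\begin{itemize}
\item[(1)] $e^{ra_0}b_0$ and $b_1(\xi)$ have range in $\Imm\sigma$, for all $r>0$ and almost every $\xi$;
\item[(2)] $\beta(r)$ has range in $\Imm\sigma$, for all $r>0$.
\end{itemize}
Take $a_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\sigma=\left(\begin{smallmatrix}0\\1\end{smallmatrix}\right)$. The kernel with $b_0=0$ and $b_1\equiv\sigma$ satisfies (1) but not (R). The kernel with $\beta=\psi\sigma$, where $\psi\ne0$ is smooth with compact support in $(0,d\wedge T)$, satisfies (2) but not (R); it is given by $b_0=0$ and $b_1(-r)=\beta'(r)-a_0\beta(r)$. By Propositions \ref{verif} and \ref{necR}, the conclusion of that theorem fails for both kernels. The gap lies in \cite[Lemma 5.4]{GM1}, whose estimate forces (R) as $s\uparrow t$.

On the other hand, the kernel with $b_0=\sigma$ and $b_1(\xi)=e^{-\xi a_0}\sigma$ satisfies (R) but neither (1) nor (2). When $\sigma$ is onto, all three conditions hold.
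\end{remark}

\begin{remark}\rm
The proof uses only that $\gamma$ is Lipschitz and vanishes at $t_0$, and that $\beta_1$ is bounded, and continuous and nonzero at $t_0$. So it also applies to delays in the state. For $dy(s)=(-y(s-1)+u(s-1))ds+dW(s)$, the fundamental solution equals $1$ at time $1$ and $0$ at time $2$. For $T>2$, the value function therefore has a corner in the control direction at $t_0=T-2$, although the noise is nondegenerate. We do not classify systems with delay in the state.
\end{remark}

\subsection{Necessity of a single delay}

The idea is to find a running cost for which $u=0$ satisfies the first order optimality condition strictly, at all times, but is not optimal. Differentiability of $V$ would propagate the optimality of $u=0$ backwards in time.

Suppose that (S) fails. Then $b$ is nonzero on each of two disjoint relatively open subsets of $(-T,0]$. Since $\R^m$ is not the union of two proper subspaces, we can fix $k$ such that the same holds for $bk$. Put
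$$
\vartheta(r)=e^{-ra_0}\beta(r)k\ \ (r\ge0),\qquad\vartheta(r)=0\ \ (r<0),\qquad\Theta(r,s)=e^{-sa_0}\vartheta(r-s).
$$
Then $\vartheta$ is right continuous, and on $[0,T)$ it is not of the form $c\,1_{[d_*,T)}$. For $g\in C_c^\infty((0,T)\times\R^n)$ and a finite positive measure $\mu$ on $[0,T]$, define $\zeta_\mu(r)=\int\Theta(r,s)\mu(ds)$ and
$$
K_g(s,\alpha)=\int_0^T\<\nabla g(r,\alpha),\Theta(r,s)\>\,dr,\qquad\Lambda_\mu(g)=\int_0^T\big[g(r,\zeta_\mu(r))-g(r,0)\big]dr .
$$
The function $K_g$ is continuous, with compact support in $[0,T]\times\R^n$.

\begin{lemma}\label{dual}
There are $g$, a measure $\mu=\lambda_0(s)ds$ with bounded density $\lambda_0\ge0$, and a number $\kappa>\|K_g\|_\infty$ such that $\Lambda_\mu(g)+\kappa\|\mu\|_1<0$.
\end{lemma}

\begin{proof}
Suppose not. Since $g$ can be replaced by $-g$, we then have
\begin{equation}\label{HB}
|\Lambda_\mu(g)|\le\|K_g\|_\infty\|\mu\|_1
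\end{equation}
for all $g$ and all bounded densities. By approximation, \eqref{HB} also holds when $\mu$ is a finite sum of Dirac masses in $[0,T-d_*)$, where $d_*=\inf\{r:\vartheta(r)\ne0\}<T$. Fix such a $\mu$.

By the Hahn-Banach and Riesz theorems there is a signed measure $\pi$ on $[0,T]\times\R^n$ with $\|\pi\|_1\le\|\mu\|_1$ and $\Lambda_\mu(g)=\int K_g\,d\pi$ for all $g$. Taking $g$ of product form, we find, for $\psi\in C_c^\infty(\R^n)$,
\begin{equation}\label{rep}
\psi(\zeta_\mu(r))-\psi(0)=\int\<\nabla\psi(\alpha),\Theta(r,s)\>\,\pi(ds,d\alpha).
\end{equation}
This holds for almost every $r$, and so for every $r\in[0,T)$ by right continuity.

By truncation, \eqref{rep} holds for linear $\psi$. If $\bar\pi$ is the first marginal of $\pi$, this says that the convolution of $\beta(\cdot)k\,1_{[0,T]}$ with $\bar\pi-\mu$ vanishes on $(-\infty,T)$. By Titchmarsh's theorem \cite[Theorem 4.3.3]{Ho}, the minimum of the support of a convolution of compactly supported distributions on $\R$ is the sum of the two minima. Applied to a suitable component of $\beta(\cdot)k$, it gives $\bar\pi=\mu$ on $[0,T-d_*)$. Since $\|\pi\|_1\le\|\mu\|_1$, the measure $\pi$ is positive and $\bar\pi=\mu$ everywhere.

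We use one more observation. Let $c\ne0$, and let $\pi_0$ be a probability measure with $\psi(c)-\psi(0)=\int\<\nabla\psi,c\>d\pi_0$ for all $\psi$. Then $\pi_0$ is the uniform distribution $\mathsf u_c$ on the segment $[0,c]$. Indeed, $\mathsf u_c$ satisfies the same identity, so $\pi_0-\mathsf u_c$ is a finite measure invariant under translations along $c$, and must vanish.

First take $\mu=\delta_0$, so that $\pi=\delta_0\otimes\pi_0$. By \eqref{rep}, $\pi_0=\mathsf u_{\vartheta(r)}$ whenever $r<T$ and $\vartheta(r)\ne0$. Hence $\vartheta$ takes only one nonzero value $c$ on $[0,T)$. Since $\vartheta$ is right continuous and differs from $c\,1_{[d_*,T)}$, there is $d'\in(d_*,T)$ with $\vartheta=c$ on $[d_*,d')$ and $\vartheta(d')=0$.

Now take $\mu=\delta_0+\delta_\eps$ with $\eps=(d'-d_*)/2$, so that $\pi=\delta_0\otimes\pi_0+\delta_\eps\otimes\pi_1$. Let $c'=e^{-\eps a_0}c$. At the times $r=d_*$, $r=d'$ and $r=d_*+\eps$, the pair $(\Theta(r,0),\Theta(r,\eps))$ equals $(c,0)$, $(0,c')$ and $(c,c')$ respectively. The first two times give $\pi_0=\mathsf u_c$ and $\pi_1=\mathsf u_{c'}$. The third then gives
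$$
\psi(c+c')+\psi(0)=\psi(c)+\psi(c')\qquad\hbox{for all }\psi .
$$
This is false if $\psi\ge0$ has small support and $\psi(0)=1$.
\end{proof}

\begin{proposition}\label{necS}
Suppose that {\rm(S)} fails. Then, whatever $a_0$ and $\sigma$ are, there are data with
$$
\phi=0,\qquad\ell_0\in C_c^\infty((0,T)\times\R^n),\qquad\nabla H_{min}\hbox{ Lipschitz},
$$
and there are $t^*\in(0,T)$ and $z\in\R^n$, such that $V(t^*,\cdot)$ is not $B$-differentiable at $z\delta_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the data.} Take $g$, $\mu=\lambda_0\,ds$ and $\kappa$ from Lemma \ref{dual}, and fix $\|K_g\|_\infty<\kappa'<\kappa''<\kappa$. For large $\mathsf R$ put
$$
\ell_0(r,y)=\mathsf R\,g(r,e^{-ra_0}y/\mathsf R),\qquad U=\big[0,\mathsf R\|\lambda_0\|_\infty\big]k,\qquad\ell_1(\lambda k)=\kappa\lambda+(\lambda/\mathsf R)^2,\qquad\phi=0 .
$$
Since $\ell_1$ is strongly convex, $\nabla H_{min}$ is Lipschitz. Let $v^0(s,x)=J(s,x;0)$ and $\calh_0=\{z\delta_0:z\in\R^n\}$. The uncontrolled state process leaves $\calh_0$ invariant. The noise enters the argument of $g$ divided by $\mathsf R$. Hence \eqref{y} gives, uniformly in $s$ and $z$,
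\begin{gather*}
\<\nabla^Bv^0(s,z\delta_0),k\>=K_g(s,e^{-sa_0}z/\mathsf R)+O(1/\mathsf R),\\
J(0,0;\mathsf R\lambda_0k)-v^0(0,0)=\mathsf R\big(\Lambda_\mu(g)+\kappa\|\mu\|_1\big)+O(1).
\end{gather*}
Fix $\mathsf R$ so large that
\begin{equation}\label{two}
\<\nabla^Bv^0,k\>\ge-\kappa'\ \hbox{ on }[0,T]\times\calh_0,\qquad V(0,0)<v^0(0,0).
\end{equation}
The set of times $s$ at which $V(s,\cdot)=v^0(s,\cdot)$ on $\calh_0$ is closed by Lemma \ref{DPP}. It contains $T$ and does not contain $0$. Let $t^*>0$ be its minimum. We assume that $V(t^*,\cdot)$ is $B$-differentiable at every point of $\calh_0$ and derive a contradiction. This also proves that $t^*<T$, since $V(T,\cdot)=0$.

\emph{Step 2: a uniform lower bound.} We claim that there is $\iota_0>0$ such that
\begin{equation}\label{lower}
V(t^*,x+\iota Bk)\ge V(t^*,x)-\kappa''\iota,\qquad x\in\calh_0,\quad0\le\iota\le\iota_0 .
\end{equation}
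We have $V\le v^0$, with equality on $\{t^*\}\times\calh_0$. So the two $B$-derivatives agree there, and \eqref{two} applies to $V$. Since $\ell_0$ has bounded second derivatives, $\iota\mapsto V(t^*,x+\iota Bk)-C\iota^2$ is an infimum of concave functions, hence concave. The continuous functions
$$
x\mapsto\iota^{-1}\big(V(t^*,x+\iota Bk)-V(t^*,x)\big)-C\iota
$$
therefore increase, as $\iota\downarrow0$, to a limit which is at least $-\kappa'$. By compactness, \eqref{lower} holds on each bounded subset of $\calh_0$, for some $\iota_0\le1$.

As $|x_0|\to\infty$, the probability that a trajectory starting from $x+\iota Bk$ meets the support of $\ell_0$ tends to zero, uniformly in $\iota\in[0,1]$ and in the control. So the Lipschitz constant of $\iota\mapsto V(t^*,x+\iota Bk)$ on $[0,1]$ tends to zero. This proves the claim.

\emph{Step 3: propagation.} Let $s<t^*$ and $x\in\calh_0$, and let $u=\lambda k$ be any control. Denote by $Y^0$ and $y^0$ the uncontrolled processes driven by the same noise, and put $\iota=\int_s^{t^*}\lambda\,dr$. If $t^*-s$ is small, then $\iota\le\iota_0$. We have $|y-y^0|\le C\iota$ on $[s,t^*]$. Since $\beta$ has bounded variation, the measure $h=Y(t^*)-Y^0(t^*)-\iota Bk$ satisfies
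$$
\|\hat h\|_{L^1(0,T)}\le C(t^*-s)\iota .
$$
The function $V(t^*,\cdot)$ is Lipschitz for this seminorm, because $\phi=0$ and $\ell_0$ is Lipschitz. Now Lemma \ref{DPP}(ii) and \eqref{lower} give
$$
J(s,x;u)\ge\E\Big[\int_s^{t^*}\ell_0(r,y^0(r))dr+V(t^*,Y^0(t^*))\Big]+\big(\kappa-\kappa''-C(t^*-s)\big)\E\iota .
$$
The first term equals $v^0(s,x)$, since $Y^0(t^*)\in\calh_0$. The second is nonnegative if $t^*-s$ is small, independently of $x$ and $u$. Thus $V(s,\cdot)=v^0(s,\cdot)$ on $\calh_0$ for some $s<t^*$, contrary to the choice of $t^*$.
\end{proof}

\begin{remark}\label{rem:lift}\rm
Under \eqref{L2}, condition (S) means that $b_1=0$ almost everywhere on $[-T,0]$. So no hypothesis on the system can extend \cite[Theorem 6.3]{GM1} to all state dependent running costs while retaining a delay that acts before the horizon.

Consider the lifted range condition of \cite[Section 2.2]{GM4} for equation \eqref{state}, with the projection $x\mapsto x_0$. It requires that, for every $t>0$ and every $k$, the path $\beta(t+\cdot)k$ lie in the Cameron-Martin space of the Gaussian path $r\mapsto e^{(t+r)a_0}\Xi_t$. This space contains only paths of the form $r\mapsto e^{ra_0}z$. Hence $e^{-ra_0}\beta(r)$ must be constant, that is, $b=b_0\delta_0$.
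\end{remark}

\section{General kernels and general costs}\label{sec:general}

In this section the running cost may depend on the state, and neither (R) nor (S) is assumed.

\begin{hypothesis}\label{hp:gen}
The measure $b$ takes values in $\call(\R^m,\Imm\sigma)$, and $\ell_1$ is bounded.
\end{hypothesis}

The condition on $b$ holds for every kernel when $\sigma$ is onto. It also follows from condition (1) of Remark \ref{rem:GM}. We write $b=\sigma\tilde b$, and we let $\cald$ be the space of measures $h\in\Hb$ with values in $\Imm\sigma$. Thus $\Imm B\subseteq\cald$.

\subsection{Lipschitz continuity and semiconcavity}

\begin{lemma}\label{shift}
Let Hypotheses \ref{hp:data} and \ref{hp:gen} hold. Let $\tau=T-t>0$, $x,h\in\Hb$ and $w\in L^2(0,\tau;\R^{m'})$. Suppose that
$$
\zeta(r)=\hat h(r)-\int_0^re^{(r-r')a_0}\sigma w(r')\,dr'
$$
vanishes at $r=\tau$. Then
$$
\Delta^2_hV(t,x)\le C\|w\|_{L^2}^2+\sum_\pm\sup_u\int_0^\tau\Big|\E\big[\ell_0(t+r,y^\pm(t+r))-\ell_0(t+r,y^\pm(t+r)\mp\zeta(r))\big]\Big|dr,
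$$
where $y^\pm$ is the trajectory starting from $x\pm h$ under the control $u$.
\end{lemma}

\begin{proof}
Since $V$ is bounded, we may assume that $\|w\|_{L^2}\le1$. Take a control, with trajectory $y$ from $x$ and pathwise cost ${\cal C}$. Let $\P^\pm={\cal E}^\pm\P$, where
$$
{\cal E}^\pm=\exp\Big(\pm\int_t^T\<w(s-t),dW(s)\>-\tfrac12\|w\|_{L^2}^2\Big).
$$
Under $\P^\pm$, the process $W^\pm=W\mp\int_t^\cdot w(s-t)ds$ is a Brownian motion. The trajectory from $x\pm h$ for the control $(\P^\pm,W^\pm,u)$ is $y\pm\zeta(\cdot-t)$. Its terminal value is $y(T)$. So its cost differs from $\E[{\cal E}^\pm{\cal C}]$ by at most the corresponding integral in the statement. Finally, ${\cal C}$ is bounded, and a Gaussian computation gives $\E|{\cal E}^++{\cal E}^--2|\le C\|w\|^2_{L^2}$. Take the infimum over the original control.
\end{proof}

\begin{theorem}\label{semi}
Let Hypotheses \ref{hp:data} and \ref{hp:gen} hold. For all $t<T$, $x\in\Hb$ and $h\in\cald$,
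\begin{equation}\label{semiest}
\Delta^2_hV(t,x)\le C\Big(\frac{\|h\|_1}{\sqrt{T-t}}\Big)^{6/5},\qquad|V(t,x+h)-V(t,x)|\le C\,\frac{\|h\|_1}{\sqrt{T-t}} .
\end{equation}
The constant depends only on the system, on $L$, and on the sup norms of $\ell_0$, $\ell_1$ and $\phi$. In particular, $D^+_BV(t,x)$ is nonempty at every point, and its elements have norm at most $C(T-t)^{-1/2}$.
\end{theorem}

\begin{proof}
Let $\tau=T-t$, and let $\mu$ be the reflection of $\sigma^{-1}h$, restricted to $[0,\tau]$. Then $\hat h(r)=\int_{[0,r]}e^{(r-r')a_0}\sigma\mu(dr')$ for $r\le\tau$. Put $\eps=\|\mu\|_1/\sqrt\tau$. As $V$ is bounded, we may assume that $0<\eps\le1$. Set $\lambda=\eps^{1/5}\tau^{-1/2}$, so that $\|\mu\|_1\le\lambda\tau$.

We perform the Calder\'on-Zygmund decomposition of $\mu$ at height $\lambda$. The dyadic subintervals of $[0,\tau]$ are taken closed on the left and open on the right, except that those ending at $\tau$ are closed. Call \emph{bad} the maximal ones with $|\mu|(I)>\lambda|I|$. They are disjoint and satisfy
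$$
|\mu|(I)\le2\lambda|I|,\qquad\sum_{I\ \rm bad}|I|\le\|\mu\|_1/\lambda=\tau\eps^{4/5}.
$$
Outside their union, $\mu$ has a density bounded by $\lambda$; there we let $w$ be this density. On a bad interval $I$, Lemma \ref{steer} provides $w$ with
$$
\int_Ie^{-ra_0}\sigma w(r)dr=\int_Ie^{-ra_0}\sigma\mu(dr),\qquad\|w\|_{L^2(I)}\le C|I|^{-1/2}|\mu|(I).
$$
Summing, $\|w\|^2_{L^2}\le C\lambda\|\mu\|_1=C\eps^{6/5}$. The function $\zeta$ of Lemma \ref{shift} vanishes at $\tau$ and outside the bad intervals.

Let $I$ be bad, with left endpoint $r_0$, and let $r=r_0+l\in I$ with $l>0$. Then
$$
e^{-la_0}\zeta(r)=\int_{[r_0,r]}e^{-(r'-r_0)a_0}\sigma\big(\mu(dr')-w(r')dr'\big).
$$
Since $|\mu|(I)+\|w\|_{L^1(I)}\le C\lambda|I|$, Lemma \ref{steer} gives
\begin{equation}\label{CM}
|\Gamma_l^{-1/2}e^{-la_0}\zeta(r)|\le C\lambda|I|\,l^{-1/2}.
\end{equation}
Because $b=\sigma\tilde b$, the control enters \eqref{state} as a bounded adapted drift added to $W$. We remove this drift on $[t+r_0,t+r]$ by Girsanov's theorem, which changes the probability by at most $Cl^{1/2}$ in total variation. Under the new probability, $y^\pm(t+r)$ is the sum of an $\calf_{t+r_0}$-measurable variable and an independent copy of $e^{la_0}\Xi_l$. A translation by $\zeta(r)$ changes the law of the latter, in total variation, by at most the left side of \eqref{CM}.

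The integrand in Lemma \ref{shift} is therefore at most $C(l^{1/2}+\lambda|I|l^{-1/2})$. Its integral over all the bad intervals is at most
$$
C(1+\lambda)\sum_{I\ \rm bad}|I|^{3/2}\le C(1+\tau^{-1/2})(\tau\eps^{4/5})^{3/2}\le C\eps^{6/5}.
$$
This proves the first estimate in \eqref{semiest}.

For the second, let $\eps'=\|h\|_1/\sqrt\tau$, which we may assume to lie in $(0,1]$. Apply \eqref{dyadic} with $D_j=C(2^j\eps')^{6/5}$ and $1<2^N\eps'\le2$. This gives $V(t,x+h)-V(t,x)\le C\eps'$, and we may exchange $x$ and $x+h$. The last assertion follows from the facts recalled in Section \ref{sec:prel}.
\end{proof}

\subsection{Optimal feedbacks}

A short variation of the control moves the state along $B$ only up to an error. The next lemma shows that this error does not affect $V$ at first order.

\begin{lemma}\label{needle}
Let Hypotheses \ref{hp:data} and \ref{hp:gen} hold, and let $s<T$ and $x\in\Hb$. Let $\eta:[0,1]\to\R^m$ be measurable with $|\eta|\le2L$, and put $h_\rho=\int_0^\rho e^{rA}B\eta(r)dr$. For small $\rho$ we have
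$$
V(s,x+h_\rho)-V(s,x)\le C\rho,
$$
where $C$ and the range of $\rho$ do not depend on $x$ and $\eta$. If moreover $\rho^{-1}\int_0^\rho|\eta(r)-\eta(0)|dr\to0$, then
$$
\limsup_{\rho\downarrow0}\frac{V(s,x+h_\rho)-V(s,x)}{\rho}\le\min_{q\in D^+_BV(s,x)}\<q,\eta(0)\>.
$$
\end{lemma}

\begin{proof}
Away from its atom at $0$, the measure $e^{rA}Bk$ takes values in $\Imm\sigma$. Separating the atom, we can write $h_\rho=\rho B\eta(0)+\rho g_\rho+z_\rho\delta_0$, with $g_\rho\in\cald$, $\|g_\rho\|_1\le C$ and
$$
z_\rho=\int_0^\rho\Big(\int_{[-r,0]}(e^{(r+\xi)a_0}-I)\,\sigma\,\tilde b(d\xi)\Big)\eta(r)\,dr .
$$
We add the three terms to $x$ in turn. By Theorem \ref{semi}, the first two change $V$ by at most $C\rho$. By \eqref{dirder}, the first produces the right side of the second claim.

\emph{The second term.} Under the additional assumption, the right continuity of $\beta$ gives $\hat h_\rho(r)/\rho\to\beta(r)\eta(0)$ for every $r\ge0$. Also $|z_\rho|\le C\rho^2$. Hence $[g_\rho]_s\to0$. Fix $\varsigma>0$ and choose $N$ with $\varsigma<2^N\rho\le2\varsigma$. With $x_\rho=x+\rho B\eta(0)$, inequalities \eqref{dyadic} and \eqref{semiest} give
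$$
\frac{V(s,x_\rho+\rho g_\rho)-V(s,x_\rho)}\rho\le\varsigma^{-1}\big|V(s,x_\rho)-V(s,x_\rho-2^N\rho g_\rho)\big|+C\varsigma^{1/5}.
$$
Both values of $V$ on the right tend to $V(s,x)$ by Lemma \ref{DPP}(i). As $\varsigma$ is arbitrary, the upper limit of the left side is at most $0$.

\emph{The third term.} We have $(e^{ra_0}-I)\sigma=\int_0^re^{r'a_0}a_0\sigma\,dr'$. So Lemma \ref{steer} gives $|\Gamma_l^{-1/2}z_\rho|\le C\rho^2l^{-3/2}$ for $\rho\le l\le T-s$. Apply Lemma \ref{shift} with $h=2^jz_\rho\delta_0$, taking for $w$ the least norm solution of $\int_0^le^{-ra_0}\sigma w\,dr=2^jz_\rho$, extended by zero. Then $\zeta=0$ on $[l,T-s]$ and $|\zeta|\le C2^j\rho$. Therefore, at every point,
\begin{equation}\label{third}
\Delta^2_{2^jz_\rho\delta_0}V(s,\cdot)\le C4^j\rho^4l^{-3}+l\,\omega ,
\end{equation}
where $\omega$ is twice the supremum of the integrand in Lemma \ref{shift}. We always have $\omega\le4\|\ell_0\|_\infty$. Moreover, for fixed $j$, we have $\omega\to0$ as $\rho\to0$, uniformly over points $x'$ with $\sup_{[0,T]}|\hat x'|$ bounded. This follows from the continuity of $\ell_0$ and the tightness of the trajectories.

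Now apply \eqref{dyadic} at the point $x_\rho+\rho g_\rho$ with $h=z_\rho\delta_0$. Let $N$ be the least integer with $2^{N/2}\rho>T-s$, so that the first term in \eqref{dyadic} is $O(\rho^2)$. Choosing $l=2^{j/2}\rho$ in \eqref{third}, we can take $D_j\le C2^{j/2}\rho$ for $j<N$. This completes the bound $C\rho$. Choosing instead $l=l_0\rho$ with $l_0$ arbitrarily large, we can also take $D_j=o(\rho)$ for each fixed $j$. Hence $\sum_{j<N}2^{-j}D_j=o(\rho)$, which completes the second claim.
\end{proof}

\begin{theorem}\label{feedback}
Let Hypotheses \ref{hp:system}, \ref{hp:data} and \ref{hp:gen} hold, and let $t<T$ and $x\in\Hb$.
\begin{itemize}
\item[(i)] If $u$ is optimal for $(t,x)$, with state $Y$, then for almost every $(s,\omega)$
\begin{equation}\label{fb}
H_{CV}(q;u(s))=H_{min}(q)\qquad\hbox{for every }q\in D^+_BV(s,Y(s)).
\end{equation}
If $H_{min}$ is strictly concave, then $V(s,\cdot)$ is $B$-differentiable at $Y(s)$ for almost every $(s,\omega)$.
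\item[(ii)] If $U$ is convex and $\ell_1$ is convex and continuous, an optimal control exists. If moreover $\ell_1$ is strictly convex, every optimal control has the feedback form
$$
u(s)=\nabla H_{min}\big(q(s,Y(s))\big)\qquad\hbox{almost everywhere},
$$
for any selection $q(s,x)\in D^+_BV(s,x)$. In particular, the closed loop equation has a weak solution which is optimal.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Fix $\bar u\in U$ and put
$$
\Psi(s)=\min_{q\in D^+_BV(s,Y(s))}\<q,\bar u-u(s)\>+\ell_1(\bar u)-\ell_1(u(s)).
$$
This process is progressively measurable by \eqref{dirder}. Let $\tilde u=\bar u$ where $\Psi<0$, and $\tilde u=u$ elsewhere. Almost every $s\in(t,T)$ is almost surely a Lebesgue point of $\tilde u-u$ and of $\ell_1(\tilde u)-\ell_1(u)$. Fix such an $s$.

Replace $u$ by $\tilde u$ on $[s-\rho,s]$. The state at time $s$ changes by the measure $h_\rho$ of Lemma \ref{needle}, with $\eta(r)=(\tilde u-u)(s-r)$. The expected integral of $\ell_0$ up to time $s$ changes by $o(\rho)$. Apply the first inequality of Lemma \ref{DPP}(ii) to the new control, and the second to the optimal control $u$. This gives
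$$
\E\Big[V(s,Y(s)+h_\rho)-V(s,Y(s))+\int_{s-\rho}^s\big(\ell_1(\tilde u)-\ell_1(u)\big)dr\Big]\ge o(\rho).
$$
Divide by $\rho$. Lemma \ref{needle} and Fatou's lemma yield $\E[\Psi(s)1_{\{\Psi(s)<0\}}]\ge0$. Hence $\Psi\ge0$ almost everywhere. Letting $(\bar u,\ell_1(\bar u))$ run through a countable dense subset of the graph of $\ell_1$, we obtain \eqref{fb}.

By \eqref{fb}, $H_{min}$ is affine on the convex set $D^+_BV(s,Y(s))$. If $H_{min}$ is strictly concave, this set is a singleton.

(ii) Along a minimizing sequence, the laws of $(W,\int_t^\cdot u\,ds)$ on the space of continuous paths are tight. Under any limit law, the first component is a Brownian motion for the filtration of the pair. The second is Lipschitz, with derivative in the closed convex set $U$. So the limit is a control. Integration by parts in \eqref{y} shows that $y$ depends continuously on the pair, and $\int\ell_1(u)\,ds$ is lower semicontinuous by convexity. Hence the limit is optimal.

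If $\ell_1$ is strictly convex, then $H_{min}$ is differentiable and $\nabla H_{min}(q)$ is the only minimizer of $H_{CV}(q;\cdot)$. The feedback formula now follows from \eqref{fb}.
\end{proof}

Theorem \ref{feedback} gives a necessary condition and the existence of optimal feedbacks. We do not claim that every solution of the closed loop equation is optimal. In the cases covered by Theorem \ref{main} this does hold, by \eqref{fund}.

\end{document}
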